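\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{Fix}
\newcommand{\sym}{\mathrm{Sym}(n)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\erd}{Erd\H{o}s}

\title{A short proof of the exact \erd-Ko-Rado theorem for $t$-cycle-intersecting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meagher and Purdy proved that, for $n\geq 2t+1$, a family of permutations of $n$ points in which any two members share $t$ cycles has at most $(n-t)!$ members, and that only the stabilizers of $t$ points are this large. We give a short, self-contained proof of both statements. One shifting lemma reduces the problem to an inequality for weighted set systems, which we prove by induction on the ground set with a single averaging step. No generating sets are needed.
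\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and let $t$ be a positive integer. A family of sets is \textsl{$t$-intersecting} if $|F\cap G|\geq t$ for all members $F$ and $G$, including $F=G$. The subject of intersecting families begins with the following result of \erd, Ko and Rado~\cite{EKR}.

\begin{theorem}
Let $k\geq t$. If $n$ is large enough in terms of $k$ and $t$, then a $t$-intersecting family of $k$-subsets of $[n]$ has at most $\binom{n-t}{k-t}$ members.
\end{theorem}

The exact threshold $n\geq(t+1)(k-t+1)$ is due to Frankl~\cite{Frankl} for $t\geq15$ and to Wilson~\cite{Wilson} in general. Ahlswede and Khachatrian~\cite{AK} then found the largest families for all parameters by their method of generating sets.

A family of permutations in the symmetric group $\sym$ is called $t$-intersecting if any two members agree at $t$ or more points. The basic example is the \textsl{stabilizer of $t$ points}, which consists of the $(n-t)!$ permutations fixing each element of a given $t$-set. Deza and Frankl~\cite{DF} showed that no family is larger when $t=1$. Ellis, Friedgut and Pilpel~\cite{EFP} showed the same for each $t$ once $n$ is large, and conjectured that $n\geq 2t+1$ is enough. Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} have recently determined the maximum for all $t$, provided that $n$ exceeds an absolute constant.

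Ku and Renshaw~\cite{KR} introduced a stronger condition: a family is \textsl{$t$-cycle-intersecting} if any two members have at least $t$ common cycles, where fixed points count as cycles. They proved the theorem below for $n\geq n_0(t)$, with $n_0(t)=O(t^2)$. The exact range was given by Meagher and Purdy~\cite{MP}.

\begin{theorem}\label{main}
Let $n\geq 2t+1$. Every $t$-cycle-intersecting family $\cA\subseteq\sym$ satisfies $|\cA|\leq(n-t)!$. Equality holds exactly when $\cA$ is the stabilizer of $t$ points.
\end{theorem}

The maximum size for all $n$ and $t$ was determined by Blinovsky~\cite{B1,B2}, and non-trivial families were studied by Blinovsky and Speran\c{c}a~\cite{BS}. The arguments in~\cite{MP} and~\cite{BS} apply two different operations to families of permutations, and then develop generating sets for the maximal families closed under both.

Our purpose is to prove Theorem~\ref{main} without this apparatus. The proof occupies Sections~2 and~3 and quotes no other result. It does use earlier ideas. Passing from cycles to fixed points is the idea of Ku and Renshaw. The exchanges that remove the last point of the ground set are those of Ahlswede and Khachatrian, which were adapted to permutations in~\cite{MP} and to product measures by Filmus~\cite{Filmus}. The count in Lemma~\ref{ratio} appears in~\cite[Lemma~2.16]{MP}.

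The simplification comes from three changes. First, we break up a whole cycle at a time. This is an ordinary shift of sets, so one lemma covers all the compression we need. Second, we prove a statement about arbitrary $t$-intersecting families of subsets of $[\ell]$ by induction on $\ell$, with the exchanges merged into one random choice. We therefore never have to construct generating sets, or to preserve maximality or closure under an operation. Third, we identify the extremal families by following a single permutation through the reduction.

\section{Preliminary results}

\subsection{Shifting}

Let $V$ be a non-empty finite set and let $u\notin V$. Call a finite set $F$ \textsl{movable} if $u\in F$ and $F\cap V=\emptyset$, and in that case put
\[
F^*=(F\setminus\{u\})\cup V .
\]
The \textsl{$(u,V)$-shift} of a family $\cF$ replaces $F$ by $F^*$ for every movable $F\in\cF$ with $F^*\notin\cF$. Since $F^*$ determines $F$, the number of members does not change. For $|V|=1$ this is the shift of~\cite{EKR}. Compressions that exchange larger sets are also classical; see~\cite{Daykin}.

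\begin{lemma}\label{shift}
The $(u,V)$-shift of a $t$-intersecting family is $t$-intersecting.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be members of the original family $\cF$. If neither is replaced there is nothing to check, and if both are replaced then $|F^*\cap G^*|=|F\cap G|-1+|V|\geq t$. Suppose that only $F$ is replaced. If $G$ is movable, then $G^*\in\cF$ and $|F^*\cap G|=|F\cap G^*|\geq t$. Otherwise $u\notin G$ or $G$ meets $V$, and in both cases $|F^*\cap G|\geq|F\cap G|\geq t$.
\end{proof}

\subsection{From cycles to fixed points}

We identify a permutation with the set of its cycles. If a $t$-cycle-intersecting family has two or more members, then each member has at least $t+1$ cycles, because a permutation cannot share all its cycles with a different one. In particular, such a family is a $t$-intersecting family of sets.

Write $\fix(\sigma)$ for the set of fixed points of $\sigma$, and $\fix(\cA)=\{\fix(\sigma):\sigma\in\cA\}$.

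\begin{lemma}\label{reduce}
Let $\cA\subseteq\sym$ be $t$-cycle-intersecting with $|\cA|\geq2$. Then there is a family $\cA'\subseteq\sym$ with $|\cA'|=|\cA|$ such that
\begin{enumerate}
\item[(i)] $\fix(\cA')$ is $t$-intersecting;
\item[(ii)] every member of $\cA'$ with exactly $t+1$ cycles belongs to $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cycle $c$ of length at least $2$, let $V_c$ be the set of $1$-cycles on the points of $c$. A permutation $\sigma$ is movable for the $(c,V_c)$-shift exactly when $c$ is one of its cycles. Then $\sigma^*$ is the permutation obtained by breaking $c$ into fixed points, and it has more cycles than $\sigma$.

Starting from $\cA$, apply these shifts for as long as one of them changes the family. The total number of cycles increases at each step, so we stop at a family $\cA'$ that is closed under breaking up cycles. By Lemma~\ref{shift}, all the families along the way are $t$-cycle-intersecting, and they all have size $|\cA|$. Their members have at least $t+1$ cycles, so any permutation created by a shift has at least $t+2$. This gives (ii).

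For (i), let $\sigma,\pi\in\cA'$. In $\sigma$, break up every cycle of length at least $2$ that is also a cycle of $\pi$, and call the result $\sigma'\in\cA'$. The new fixed points are moved by $\pi$, so the common cycles of $\sigma'$ and $\pi$ are precisely the common fixed points of $\sigma$ and $\pi$. There are therefore at least $t$ of these.
\end{proof}

\subsection{Weights}

For $\ell\leq n$ and $F\subseteq[\ell]$, define
\[
w_\ell(F)=\bigl|\{\sigma\in\sym:\fix(\sigma)\cap[\ell]=F\}\bigr|,
\]
and for a family $\cF$ of subsets of $[\ell]$ let $w_\ell(\cF)=\sum_{F\in\cF}w_\ell(F)$. Conjugating by permutations of $[\ell]$ shows that subsets of $[\ell]$ of equal size have equal weight.

\begin{lemma}\label{ratio}
If $B\subseteq[\ell-1]$, then $w_{\ell-1}(B)\geq(n-|B|)\,w_\ell(B\cup\{\ell\})$.
\end{lemma}

\begin{proof}
Take $\sigma$ with $\fix(\sigma)\cap[\ell]=B\cup\{\ell\}$ and take $x\in[n]\setminus B$. Let $\tau$ be obtained from $\sigma$ by interchanging the images of $x$ and $\ell$, with $\tau=\sigma$ if $x=\ell$. Then $\tau(x)=\ell$, and $\tau$ agrees with $\sigma$ outside $\{x,\ell\}$, so $\fix(\tau)\cap[\ell-1]=B$. From $\tau$ we recover $x=\tau^{-1}(\ell)$ and then $\sigma$. Hence the map $(\sigma,x)\mapsto\tau$ is injective.
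\end{proof}

\section{Proof of Theorem~\ref{main}}

The theorem will follow from the case $\ell=n$ of the next lemma.

\begin{lemma}\label{key}
Let $n\geq2t+1$ and $t+2\leq\ell\leq n$. If $\cF$ is a $t$-intersecting family of subsets of $[\ell]$, then $w_\ell(\cF)\leq(n-t)!$. The inequality is strict if $\cF$ has no member of size $t$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\cF$ has a member $T$ of size $t$, then all members contain $T$. Every permutation counted by $w_\ell(\cF)$ then fixes $T$ pointwise, and the bound follows. So assume that all members have size at least $t+1$. We must show that $w_\ell(\cF)<(n-t)!$.

If $\ell=t+2$, then $w_\ell(\cF)$ is at most the size of the family $\cA_1$ of permutations that fix at least $t+1$ points of $[t+2]$. We have $|\cA_1|=(t+2)(n-t-1)!-(t+1)(n-t-2)!$, and so
\begin{equation}\label{base}
(n-t)!-|\cA_1|=(n-t-2)!\,\bigl((n-t-2)(n-2t-1)+1\bigr).
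\end{equation}
This is positive, as required.

Now let $\ell\geq t+3$. The set $[\ell-1]$ meets every member of $\cF$ in at least $t$ points, so we may add it to $\cF$. Next apply $(\ell,\{a\})$-shifts, with $a\in[\ell-1]$, until none of them changes the family. This process stops, since each change lowers the number of members containing $\ell$. It keeps the member $[\ell-1]$, the sizes of the members, the weight and, by Lemma~\ref{shift}, the $t$-intersecting property. We may therefore assume that $[\ell-1]\in\cF$ and that, for $B\subseteq[\ell-1]$,
\begin{equation}\label{stable}
B\cup\{\ell\}\in\cF \ \text{ and }\ a\in[\ell-1]\setminus B
\quad\Longrightarrow\quad B\cup\{a\}\in\cF .
\end{equation}

Put
\[
\cF_0=\{F\in\cF:\ell\notin F\},\qquad
\cB=\{B\subseteq[\ell-1]: B\notin\cF,\ B\cup\{\ell\}\in\cF\}.
\]
A permutation $\sigma$ counted by $w_\ell(\cF)$ has either $\fix(\sigma)\cap[\ell-1]\in\cF_0$, or $\fix(\sigma)\cap[\ell]=B\cup\{\ell\}$ for some $B\in\cB$. Lemma~\ref{ratio} thus gives
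\begin{equation}\label{split}
w_\ell(\cF)\leq w_{\ell-1}(\cF_0)+\sum_{B\in\cB}\frac{w_{\ell-1}(B)}{n-|B|}.
\end{equation}
We will bound the right-hand side by the average weight of some $t$-intersecting families on $[\ell-1]$.

Each set in $\cB$ meets each set in $\cF_0$ in at least $t$ points. Suppose that $B,C\in\cB$ and $|B\cap C|<t$. Since $B\cup\{\ell\}$ and $C\cup\{\ell\}$ are in $\cF$, we have $|B\cap C|=t-1$. If some $a\in[\ell-1]$ lay outside $B\cup C$, then by~\eqref{stable} the sets $B\cup\{a\}$ and $C\cup\{\ell\}$ would be members of $\cF$ with only $t-1$ common points. Hence
\begin{equation}\label{conflict}
B\cup C=[\ell-1]\quad\text{and}\quad |B|+|C|=2h,
\qquad\text{where } h=\frac{\ell+t}{2}-1 .
\end{equation}

Choose a sign $\varepsilon\in\{+1,-1\}$ and a point $a\in[\ell-1]$ uniformly and independently, and let
\[
\cG=\cF_0\ \cup\ \{B\in\cB:\varepsilon(|B|-h)>0\}\ \cup\ \{B\in\cB:|B|=h,\ a\notin B\}.
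\]
If two sets in $\cG\cap\cB$ have sizes adding up to $2h$, then both have size $h$ and both miss $a$. So no such pair satisfies~\eqref{conflict}, and $\cG$ is $t$-intersecting.

We claim that each $B\in\cB$ belongs to $\cG$ with probability at least $1/(n-|B|)$. If $|B|\neq h$, the probability is $1/2$. This is enough, because $[\ell-1]\notin\cB$ and so $n-|B|\geq2$. If $|B|=h$, the probability is $j/(\ell-1)$, where $j=\ell-1-h=(\ell-t)/2$. As $j$ is then an integer and $\ell\geq t+3$, we have $j\geq2$. From $\ell\leq n$ and $n\geq2t+1$ we get $n-h-2\geq(n-t)/2-1\geq(t-1)/2$. Therefore
\[
j(n-h)=j(n-h-2)+2j\geq(t-1)+(\ell-t)=\ell-1,
\]
which proves the claim.

By the claim and~\eqref{split}, $w_\ell(\cF)$ is at most the expected value of $w_{\ell-1}(\cG)$. The induction hypothesis gives $w_{\ell-1}(\cG)\leq(n-t)!$ for every choice of $\varepsilon$ and $a$. When $\varepsilon=+1$ this inequality is strict, since $h>t$ and so $\cG$ has no member of size $t$. Hence $w_\ell(\cF)<(n-t)!$.
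\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $(n-t)!\geq2$, we may assume that $|\cA|\geq2$. Let $\cA'$ be given by Lemma~\ref{reduce}. Then Lemma~\ref{key} with $\ell=n$ yields
\[
|\cA|=|\cA'|\leq w_n(\fix(\cA'))\leq(n-t)!\,.
\]

The stabilizer of $t$ points attains this bound. Conversely, suppose that $|\cA|=(n-t)!$. By Lemma~\ref{key}, $\fix(\cA')$ has a member $T$ of size $t$. All members of $\cA'$ then fix $T$ pointwise, and by its size $\cA'$ is the whole stabilizer of $T$. In particular, $\cA'$ contains a permutation $\rho$ consisting of the $t$ fixed points in $T$ and one cycle on the other $n-t$ points. By Lemma~\ref{reduce}(ii), $\rho\in\cA$.

Every $\sigma\in\cA$ therefore has all but at most one of the $t+1$ cycles of $\rho$. A missing cycle cannot be a $1$-cycle, because two permutations cannot differ at exactly one point. So every $\sigma\in\cA$ fixes $T$ pointwise, and by its size $\cA$ is the stabilizer of $T$.
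\end{proof}

\section{Discussion}

The base case of the induction also shows why the threshold is $2t+1$. The family $\cA_1$ is $t$-cycle-intersecting, and at $n=2t$ the right-hand side of~\eqref{base} equals $(t-2)!\,(3-t)$. So, as noted in~\cite{MP}, at $n=2t$ the uniqueness statement fails for $t=3$ and the bound itself fails for $t\geq4$.

The strict inequality in Lemma~\ref{key} originates in~\eqref{base} and is carried through the induction by the choice $\varepsilon=+1$. This is why Lemma~\ref{ratio} is needed only as a weak inequality. Equality in that lemma does occur in the relevant range: for $t=3$, $n=\ell=7$ and $|B|=4$, both sides equal $3$.

Common cycles, as opposed to common values, are used only in Lemma~\ref{reduce} and in identifying the extremal family. Lemma~\ref{key} gives the bound $(n-t)!$, for all $n\geq2t+1$, for any family of permutations that can be replaced by one of the same size whose fixed-point sets are $t$-intersecting. Our shifts do not provide such a replacement for general $t$-intersecting families of permutations, so the argument does not settle the conjecture of~\cite{EFP} for the values of $n$ left open by~\cite{KKLS}.

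\end{document}
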